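\documentclass[letterpaper,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbb #1}}
\newcommand{\Bopt}{B_{\mathrm{opt}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp finite time Clausius inequality]{Sharp finite time Clausius inequality\\ for interacting diffusive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the least work needed to drive a one dimensional diffusive system between two homogeneous equilibrium states in a prescribed time. The formula is exact for every duration, every pair of densities, and a general nonlinear mobility. It follows from a hodograph transformation and a Wiener--Hopf factorization. For strictly concave mobilities with a maximum we also construct the optimal transformation and prove that it is unique. Its reservoirs stay at the density of maximal mobility, even when this density does not lie between the initial and the final one.
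\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Classical thermodynamics bounds the work $W$ done in an isothermal transformation from below by the variation $\Delta F$ of the free energy. It does not say how close to this bound one can get in a given time $\tau$, since the answer depends on the dynamics.

For driven diffusive systems this question was raised by Bertini, De Sole, Gabrielli, Jona-Lasinio and Landim \cite{BDGJL}, on the basis of the energy balance derived in \cite{BGJL}. For slow transformations through equilibrium states they found $W=\Delta F+B/\tau+O(\tau^{-2})$, and they wrote the Hamilton equations for the protocol that minimizes the functional $B$. They solved these equations in one space dimension in two cases: constant mobility, and an ideal gas starting from zero density. In both cases the mobility is affine in the density and the equations decouple. For a nonlinear mobility they showed that the best spatially homogeneous protocol is not optimal, but the minimum remained undetermined.

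The purpose of this paper is to determine it. For a system on $[-1,1]$ and any two homogeneous states, of densities $\rho_0<\rho_1$, we prove that for every $\tau>0$
\[
\inf W=\Delta F+\frac{\Bopt}{\tau}\,,\qquad
\Bopt=\frac23\,\frac{(\rho_1-\rho_0)^2}{\max_{[\rho_0,\rho_1]}\hat\chi}\;\Theta\,.
\]
The infimum is over all transformations of duration $\tau$, and $\hat\chi$ is the concave envelope of the mobility. The number $\Theta$ is given by one quadrature in terms of a linear ordinary differential equation, see \eqref{Theta}. It satisfies the sharp bounds $1\le\Theta\le4/3$. When the mobility is strictly concave and maximal at a density $\rho_*\neq\rho_0,\rho_1$, the optimal transformation is unique and its boundary density equals $\rho_*$ at all intermediate times. For instance, the cheapest way to bring the exclusion process from density $0.1$ to density $0.2$ uses reservoirs at density $1/2$.

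The link between minimal dissipation and optimal transport is well known, see \cite{AGMMM} for Langevin dynamics and \cite{VS} for jump processes. Transport distances with a concave mobility and conserved mass are studied in \cite{BP,DNS,LM,CCN}, where existence of geodesics and optimality conditions are obtained. For a linear mobility, the distance in which the boundary acts as a reservoir is due to Figalli and Gigli \cite{FG}, and its dynamical form to Erbar and Meglioli \cite{EM}. The reduction to a transport problem in Section~\ref{s:ci} follows this line and is elementary. What is new, to our knowledge, is the solution of that problem.

The work closest to ours in method is that of Meerson and Sasorov \cite{MS}, extended in \cite{VMS}. They met the same Hamilton equations, with other boundary conditions, in the study of extreme current fluctuations on the line. They observed that these equations are elliptic for concave mobilities and become linear in hodograph variables, and they solved them for the exclusion process in a slit domain. We borrow this idea; see also \cite{AK} for a recent use of the hodograph action in another context. The explicit solution in \cite{MS} corresponds to one limiting value of our formula and gives an independent check of it. The additional steps taken here are the proof of global optimality and the factorization which gives the cost for a general mobility and general densities.

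\section{Clausius inequality in finite time}\label{s:ci}

In this section we recall the setting of \cite{BGJL,BDGJL} and formulate the variational problem.

\subsection*{Hydrodynamic equations}

The system occupies $\Lambda=[-1,1]$ and its density takes values in $I=(0,\rho_{\max})$, with $\rho_{\max}\le\infty$. The mobility $\chi$ is smooth and positive on $I$ and tends to zero at the finite endpoints of $I$. The free energy density $f$ is smooth with $f''>0$, and the diffusion coefficient is $D=\chi f''$. Given an external field $E(t,x)$ and chemical potentials $\lambda(t,\pm1)$, density and current obey
\begin{equation}\label{hydro}
\partial_t\rho+\partial_xj=0,\qquad j=-D(\rho)\partial_x\rho+\chi(\rho)E,\qquad f'(\rho(t,\pm1))=\lambda(t,\pm1).
\end{equation}
Fix $\rho_0,\rho_1\in I$. A \emph{transformation} of duration $\tau$ is a smooth solution $(\rho,j,E,\lambda)$ of \eqref{hydro} on $[0,\tau]\times\Lambda$ with $\rho(0,\cdot)=\rho_0$ and $\rho(\tau,\cdot)=\rho_1$. The work done on the system is
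\[
W=\int_0^\tau\!dt\,\Big\{\int_\Lambda\!dx\,jE-\lambda(t,1)j(t,1)+\lambda(t,-1)j(t,-1)\Big\}.
\]
Since $E=j/\chi(\rho)+\partial_xf'(\rho)$, an integration by parts gives the energy balance
\begin{equation}\label{balance}
W=\Delta F+\int_0^\tau\!dt\int_\Lambda\!dx\,\frac{j^2}{\chi(\rho)}\,,\qquad \Delta F=2\big[f(\rho_1)-f(\rho_0)\big].
\end{equation}

\subsection*{The variational problem}

For $s\in[0,1]$ let $h(s,x)=\rho_0x-\int_0^{\tau s}dt\,j(t,x)$. With subscripts denoting partial derivatives, $h_x=\rho$ and $h_s=-\tau j$. Thus $W-\Delta F=A(h)/\tau$, where
\begin{equation}\label{A}
A(h)=\int_0^1\!ds\int_\Lambda\!dx\,\frac{h_s^2}{\chi(h_x)}\,.
\end{equation}
Let $\mc A$ be the set of continuous functions $h$ on $[0,1]\times\Lambda$ such that $h_s\in L^2$, $h_x$ takes values in a compact subset of $I$, $h(0,x)=\rho_0x$, and $h(1,x)-\rho_1x$ is constant. Define
\[
\Bopt=\Bopt(\rho_0,\rho_1)=\inf_{h\in\mc A}A(h).
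\]

The infimum can be restricted to smooth functions. Indeed, extend $h\in\mc A$ so that it is constant in $s$ for $s\le0$ and for $s\ge1$, and consider
\[
(1+\epsilon)\,h\Big(\frac{s-\epsilon}{1-2\epsilon}\,,\frac{x}{1+\epsilon}\Big).
\]
Its convolution with an even mollifier of radius $\epsilon/2$ is a smooth element of $\mc A$. As $\epsilon\to0$ its gradient converges in $L^2$ to that of $h$, while its $x$-derivative stays in a fixed compact subinterval of $I$. Hence its action converges to $A(h)$.

Every smooth $h\in\mc A$ comes from a transformation, because \eqref{hydro} can be solved for $E$ and $\lambda$. Therefore, for every $\tau>0$,
\begin{equation}\label{sharp}
\inf W=\Delta F+\frac1\tau\,\Bopt\,,
\end{equation}
where the infimum is over all transformations of duration $\tau$.

The constant in \eqref{sharp} is the one sought in \cite{BDGJL}. Along a path $\bar\rho(s)$ of equilibrium profiles, the functional of that paper is $B=\frac14\iint\chi(\bar\rho)\psi_x^2$, where $\bar\rho_s+\frac12(\chi(\bar\rho)\psi_x)_x=0$ and $\psi(s,\pm1)=0$. If $h_x=\bar\rho$, then $h_s=-\frac12\chi(\bar\rho)\psi_x+a(s)$ for some function $a$, and $A(h)=B+\iint a^2/\chi(\bar\rho)$. So $B$ is the minimum of $A$ for the given density path.

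\subsubsection*{Remark on the renormalized work}

Equation \eqref{sharp} concerns the total work. In \cite{BDGJL} the functional $B$ is also defined, through the renormalized work, for protocols with a stationary current $\bar J(s)\ne0$. It is shown there that $\bar J=0$ is a stationary point. This point need not be a minimum. For $\chi(\rho)=\rho$ and $D=1$, the definition in \cite{BDGJL} reads $B=\iint\bar\rho\,u_x^2$, with
\[
\bar\rho_s=(\bar\rho u_x)_x-\bar Ju_x\,,\qquad u(s,\pm1)=0.
\]
Let $u^0$ and $B^0$ correspond to the same $\bar\rho$ and to $\bar J=0$. Testing both equations against $u$ gives $\iint\bar\rho\,u_x^2=\iint\bar\rho\,u_xu^0_x$. Hence $B^0-B=\iint\bar\rho\,(u_x-u^0_x)^2$, which is positive unless $\bar J\bar\rho_s\equiv0$. The analogous effect for Markov chains is noted in \cite{SS}. For this reason we optimize the total work.

\section{Optimal transformations between homogeneous states}\label{s:res}

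We now state the results. By time reversal $\Bopt$ is symmetric, so we assume $\delta:=\rho_1-\rho_0>0$.

\subsection*{The minimal excess work}

Let $\hat\chi$ be the smallest concave function on $I$ lying above $\chi$, with $\hat\chi\equiv\infty$ if there is none. Suppose that $\hat\chi$ is finite. It is affine on each component of $\{\hat\chi>\chi\}$ and tangent to $\chi$ elsewhere, so $\hat\chi'$ is locally Lipschitz. Set
\begin{equation}\label{q}
q=-\frac{\hat\chi''}{2\hat\chi}\ \ge 0 .
\end{equation}
Let $\rho_*$ be any maximum point of $\hat\chi$. If there is none, then $I=(0,\infty)$ and $\hat\chi$ is increasing, and we set $\rho_*=\infty$. Let $c$ be the point of $[\rho_0,\rho_1]$ closest to $\rho_*$, so that $\hat\chi(c)=\max_{[\rho_0,\rho_1]}\hat\chi$.

For $i=0,1$ let $I_i$ be the interval with endpoints $\rho_i$ and $\rho_*$. For $k\ge0$ put $R_i(k)=0$ if $\rho_i=c$, and otherwise
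\begin{equation}\label{R}
\frac1{R_i(k)}=\inf\Big\{\int_{I_i}\!d\rho\,\big[(\phi')^2+kq\phi^2\big]\;:\;\phi(\rho_i)=0,\ \phi(c)=1\Big\}.
\end{equation}
Finally let $R=R_0+R_1$. Note that $R(0)=\delta$, and that computing $R$ amounts to solving the linear equation $\phi''=kq\phi$.

The main result is the following. \emph{If $\hat\chi\equiv\infty$ then $\Bopt=0$. Otherwise}
\begin{equation}\label{main}
\Bopt=\frac23\,\frac{\delta^2}{\hat\chi(c)}\,\Theta\,,
\end{equation}
\emph{where}
\begin{equation}\label{Theta}
\Theta=\exp\Big\{\frac3\pi\int_0^\infty\frac{d\omega}{(\omega^2+\frac14)(\omega^2+\frac94)}\,\log\frac{\delta}{R(\omega^2+\frac14)}\Big\}.
\end{equation}
By partial fractions, an equivalent form of \eqref{Theta} is
\begin{equation}\label{K}
\Theta=\delta\,\frac{K(3/2)}{K(1/2)^3}\,,\qquad
K(a)=\exp\Big\{\frac1\pi\int_0^\infty\!d\omega\,\frac{a\,\log R(\omega^2+\frac14)}{a^2+\omega^2}\Big\},\quad \Re a>0 .
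\end{equation}

\subsection*{The optimal protocol}

We call the problem \emph{regular} if $\chi''<0$ on $I$ and $\chi$ has a maximum point $\rho_*\in I$ different from $\rho_0$ and $\rho_1$.

\emph{In the regular case $A$ has a unique minimizer $h^*$ in $\mc A$. It is odd in $x$ and smooth for $0<s<1$, $0<|x|<1$. The gradient of every minimizing sequence converges in measure to that of $h^*$, and}
\begin{equation}\label{pin}
\lim_{x\to\pm1}h^*_x(s,x)=\rho_*\,,\qquad 0<s<1 .
\end{equation}

The function $h^*$ is given in \eqref{hstar} in terms of a linear boundary value problem. By \eqref{pin}, the optimal chemical potential jumps to $f'(\rho_*)$ at the initial time, stays there, and jumps to $f'(\rho_1)$ at the final time. In particular, smooth transformations approach the infimum in \eqref{sharp} without attaining it.

The regular case is proved in Section~\ref{s:sol}, using estimates derived in Appendix~\ref{s:lin}. Formula \eqref{main} is extended to all mobilities in Appendix~\ref{s:gen}.

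\subsection*{Universal bounds}

We claim that
\begin{equation}\label{Rbound}
1\le\frac{\delta}{R(k)}\le1+\frac k2\,.
\end{equation}
Dropping the term with $q$ in \eqref{R} gives $R_i\le|c-\rho_i|$, hence the first inequality. For the second, suppose $\rho_0<c$ and take $\phi=\min\{1,(\rho-\rho_0)/(c-\rho_0)\}$. By concavity $\hat\chi\ge\hat\chi(c)\phi$ on $I_0$, so that
\[
\int_{I_0}q\phi^2\le\frac1{2\hat\chi(c)}\int_{I_0}(-\hat\chi'')\phi\le\frac1{2\hat\chi(c)}\int_{I_0}\hat\chi'\phi'\le\frac1{2(c-\rho_0)}\,.
\]
Thus $R_0\ge(c-\rho_0)/(1+k/2)$. The same argument applies to $R_1$, and \eqref{Rbound} follows.

For $a,u>0$ and $v\ge 0$ one has $\frac1\pi\int_0^\infty d\omega\,\frac{a}{a^2+\omega^2}\log(u^2+v^2\omega^2)=\log(u+va)$. Therefore, when $\delta/R(k)$ is replaced by $1+\kappa k$, the right hand side of \eqref{Theta} becomes
\begin{equation}\label{Thetak}
\Theta_\kappa=\frac{(\sqrt{4+\kappa}+\sqrt\kappa\,)^3}{4(\sqrt{4+\kappa}+3\sqrt\kappa\,)}\,.
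\end{equation}
Since $\Theta_{1/2}=4/3$, from \eqref{main} and \eqref{Rbound} we obtain
\begin{equation}\label{univ}
\frac23\,\frac{\delta^2}{\hat\chi(c)}\;\le\;\Bopt\;\le\;\frac89\,\frac{\delta^2}{\hat\chi(c)}\,.
\end{equation}
Both constants are sharp. The first is attained by the ideal gas, for which $q=0$. For the second, take a concave $\chi$ equal to $\rho$ on $(0,1]$ and maximal at $1+\epsilon$, with $\rho_0=\epsilon$ and $\rho_1=1$. As $\epsilon\to0$, the restriction of $q$ to $I_0$ tends to a point mass $1/2$ at $\rho=1$, and $\delta/R\to1+k/2$.

The best spatially homogeneous protocol has cost \cite{BDGJL}
\[
B_{\mathrm{hom}}=\frac23\Big(\int_{\rho_0}^{\rho_1}\frac{d\rho}{\sqrt{\chi(\rho)}}\Big)^2 .
\]
For concave $\chi$ the integral is at most $2\delta/\sqrt{\chi(c)}$, so that $\Bopt\ge B_{\mathrm{hom}}/4$. The saving of $75\%$ found in \cite{BDGJL} for the ideal gas is thus the largest possible for concave mobilities.

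\section{Solution of the variational problem}\label{s:sol}

In this section the problem is regular, so that $\hat\chi=\chi$ and $q$ is smooth and positive. The behavior of $\chi$ at the endpoints of $I$ is not used, and $I$ may be any open interval. By the symmetries $h\mapsto-h$ and $s\mapsto1-s$ it suffices to consider two cases:
\[
\text{(a)}\quad\rho_0<\rho_*<\rho_1,\ \ c=\rho_*\,;\qquad\qquad
\text{(b)}\quad\rho_0<\rho_1<\rho_*,\ \ c=\rho_1\,.
\]

\subsection*{Hodograph variables}

In terms of $\rho=h_x$ and $p=h_s/\chi(\rho)$, the Euler--Lagrange equations of \eqref{A} are
\[
\rho_s=(\chi p)_x\,,\qquad 2p_s=(\chi'p^2)_x\,,\qquad \chi'(\rho)p^2=0\ \text{ at }x=\pm1 .
\]
This suggests that on the sides $s=0$, $s=1$, $x=1$, $x=0$ of the unit square we should have $\rho=\rho_0$, $\rho=\rho_1$, $\rho=\rho_*$, $p=0$ respectively. These are straight lines in the plane $(\rho,p)$. As in \cite{MS}, we therefore look for time and space as functions $S$ and $X$ of $(\rho,p)$. This paragraph only motivates the construction that follows.

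Let $b=\max\{\rho_1,\rho_*\}$ and $\Omega=\big((\rho_0,b)\times(0,\infty)\big)\setminus\Sigma$, where the slit is
\[
\Sigma=\{c\}\times[1,\infty)\ \text{ in case (a)},\qquad
\Sigma=\{c\}\times(0,1]\ \text{ in case (b)}.
\]
The two sides of the slit are regarded as distinct, and $r$ denotes the distance from its tip $(c,1)$. Let $L_0,L_1,L_*$ be the parts of the boundary lying on $\rho=\rho_0,\rho_1,\rho_*$. The domain $\Omega$ is simply connected and has three ends:
\begin{itemize}
\item $e$, between $L_0$ and $L_1$, where $p\to0$;
\item $e_0$, between $L_0$ and $L_*$, where $p\to\infty$;
\item $e_1$, between $L_1$ and $L_*$, where $p\to\infty$ in case (a) and $p\to0$ in case (b).
\end{itemize}

Let $S$ minimize
\begin{equation}\label{energy}
\mc E(S)=\int_\Omega d\rho\,dp\;\chi^2p^2\big(S_\rho^2+qp^2S_p^2\big)
\end{equation}
under the conditions $S=0$ on $L_0$ and $S=1$ on $L_1$. In Appendix~\ref{s:lin} we show that there is a minimizer with $0\le S\le1$ and $\mc E(S)<\infty$, smooth up to the boundary except at the tip. It solves
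\begin{equation}\label{pde}
(\chi^2p^2S_\rho)_\rho+(q\chi^2p^4S_p)_p=0\ \text{ in }\Omega,\qquad S_\rho=0\ \text{ on }L_*\,.
\end{equation}
Moreover, for some $C<\infty$ and $\alpha\in(0,1)$,
\begin{gather}
|S_\rho|+p|S_p|\le C\min\{1,p^{-3}\}\max\{1,r^{\alpha-1}\},\label{est}\\
S\to0\ \text{ at }e_0,\qquad S\to1\ \text{ at }e_1,\qquad\text{uniformly in }\rho.\label{ends}
\end{gather}

Since $\chi''=-2q\chi$, equation \eqref{pde} is the compatibility condition of the system
\begin{equation}\label{X}
X_p=\chi S_\rho-\chi'pS_p\,,\qquad X_\rho=-\chi'pS_\rho-q\chi p^2S_p\,,
\end{equation}
which thus defines $X$ up to a constant. By \eqref{est}, $S$ and $X$ are continuous at the tip, and $X$ is bounded and has a limit at each end. We normalize $X\to0$ at $e$. On $L_*$ we have $X_p=0$, so $X$ equals a constant $\ell$ on $L_*$ and tends to $\ell$ at $e_0$ and $e_1$. On $L_0$ we have $X_p=\chi S_\rho\ge0$, so $\ell\ge0$.

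\subsection*{Conservation laws}

By \eqref{X}, a form $U\,dX+V\,dS$ is closed if
\[
V_p=\chi U_\rho+\chi'pU_p\,,\qquad V_\rho=\chi'pU_\rho-q\chi p^2U_p\,.
\]
Substitution shows that, for every $\nu\in\mb C$ and every solution of $\phi''=\nu(1-\nu)q\phi$, the form
\begin{equation}\label{eta}
\eta_{\nu,\phi}=(\nu+1)p^\nu\phi\,dX+p^{\nu+1}(\chi\phi'+\nu\chi'\phi)\,dS
\end{equation}
is closed. The choices $(\nu,\phi)=(0,\rho)$, $(1,1)$, $(2,\chi/3)$ give
\begin{equation}\label{forms}
\begin{gathered}
dH=\rho\,dX+\chi p\,dS,\qquad \beta=2p\,dX+\chi'p^2\,dS,\\
\gamma=\chi p^2\,dX+\chi\chi'p^3\,dS .
\end{gathered}
\end{equation}
The forms $\beta$ and $\gamma$ vanish along $L_*$. Like $X$, the function $H$ is bounded, is continuous at the tip, and has limits at the ends. We normalize $H\to0$ at $e$. Then $H=\rho_iX$ on $L_i$ for $i=0,1$.

We shall apply Stokes' formula after removing the regions $p<\epsilon$, $p>1/\epsilon$ and $r<\epsilon$. If $p|U|+|V|\le Cp^\theta$, then by \eqref{est} and \eqref{X} the integrals of $U\,dX+V\,dS$ over the three cuts are respectively
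\begin{equation}\label{cuts}
O(\epsilon^{\theta}),\qquad O(\epsilon^{3-\theta}),\qquad O(\epsilon^\alpha).
\end{equation}
They are thus negligible for $0<\theta<3$.

\subsection*{Construction of the optimal path}

We claim that $\ell>0$ and that $\Psi=(S,X)$ is a diffeomorphism of $\Omega$ onto $Q=(0,1)\times(0,\ell)$. By \eqref{X},
\begin{equation}\label{jac}
\det d\Psi=\chi\big(S_\rho^2+qp^2S_p^2\big).
\end{equation}
On each compact subset of $\Omega$ we therefore have $|d\Psi|^2\le C\det d\Psi$. A nonconstant map of a planar domain with this property is open, by the Stoilow factorization \cite[Ch.~5]{AIM}.

Hence $\Psi(\Omega)$ is a nonempty bounded open set, and each of its boundary points is the limit of $\Psi$ along a sequence leaving all compact subsets of $\Omega$. Such limits lie on the four lines $s=0$, $s=1$, $x=0$, $x=\ell$. The set $\Psi(\Omega)$ cannot meet an unbounded component of the complement of these lines, since it would contain that component. Being open, it cannot meet the lines either. It follows that $\ell>0$ and $\Psi(\Omega)=Q$.

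The form $(S-1)\,dX$ vanishes along $L_1$ and $L_*$. Stokes' formula thus gives $\int_\Omega\det d\Psi=\ell$, which is the area of $Q$. If two points had the same image, an open subset of $Q$ would be covered twice and the integral would exceed $\ell$. So $\Psi$ is a homeomorphism.

Finally, by the Hartman--Wintner theorem \cite{HW}, near an interior critical point of a nonconstant solution of \eqref{pde} the level set consists of at least two arcs crossing at that point. Here every level set of $S$ is homeomorphic to a segment. Thus $S$ has no critical points, $\det d\Psi>0$, and the claim is proved.

Define
\begin{equation}\label{hstar}
h^*(s,x)=\frac1\ell\,H\big(\Psi^{-1}(s,\ell x)\big),\qquad 0<s<1,\quad 0<x<1 .
\end{equation}
By \eqref{forms}, $h^*_x=\rho\in(\rho_0,b)$ and $h^*_s=\chi p/\ell$, where $(\rho,p)=\Psi^{-1}(s,\ell x)$. By \eqref{energy} and \eqref{jac}, $\int_Q\chi p^2=\mc E(S)$, so $h^*_s\in L^2$. Together with the bound on $h^*_x$, this makes $h^*$ uniformly continuous.

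As $(s,x)$ approaches an interior point of the side $s=0$, $s=1$, $x=0$ or $x=1$, the boundary values of $\Psi$ and \eqref{ends} force $(\rho,p)$ to approach $L_0$, $L_1$, $e$ or $L_*$ respectively. We obtain in turn $h^*(0,x)=\rho_0x$, $h^*(1,x)=\rho_1x$, $h^*(s,0)=0$, and \eqref{pin}. The odd extension of $h^*$ thus belongs to $\mc A$, and
\begin{equation}\label{Astar}
A(h^*)=\frac{2\,\mc E(S)}{\ell^3}\,.
\end{equation}

\subsection*{Optimality}

Let $h\in\mc A$ be smooth. Write $g=h-h^*$, $\rho=h^*_x$ and $v=h^*_s/\chi(\rho)$. The following identity is algebraic:
\begin{equation}\label{calib}
\begin{split}
\frac{h_s^2}{\chi(h_x)}-\chi(\rho)v^2
={}&\frac{\big(h_s-\chi(h_x)v\big)^2}{\chi(h_x)}
+v^2\big[\chi(\rho)+\chi'(\rho)(h_x-\rho)-\chi(h_x)\big]\\
&+\big\{2vg_s-\chi'(\rho)v^2g_x\big\}.
\end{split}
\end{equation}
The first two terms on the right are nonnegative, the second by concavity. We show that the term in braces, which is integrable, has zero integral.

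Since $v$ is odd and $\rho$ is even in $x$, the even part of $g$ does not contribute. Let $h^{\mathrm o}$ be the odd part of $h$, and set $G=h^{\mathrm o}(S,X/\ell)-H/\ell$. In hodograph variables the integral equals $2\ell^{-2}\int_\Omega dG\wedge\beta$. The function $G$ is bounded and vanishes on $L_0\cup L_1$, while $\beta$ is closed and vanishes along $L_*$. By Stokes' formula and \eqref{cuts} with $\theta=2$, the integral is zero.

Hence $A(h)\ge A(h^*)$, that is, $\Bopt=A(h^*)$. Along a smooth minimizing sequence the two nonnegative terms in \eqref{calib} tend to zero in $L^1$. As $v\ne0$ almost everywhere and $\chi$ is strictly concave, it follows that $h_x\to h_x^*$, and then $h_s\to h_s^*$, in measure. The smoothing of Section~\ref{s:ci} extends this to all minimizing sequences in $\mc A$, and uniqueness follows.

\subsection*{A Wiener--Hopf equation}

It remains to compute $\mc E(S)$ and $\ell$. The line $\rho=c$ splits $\Omega$ into two half strips, $\Omega_-$ where $\rho<c$ and $\Omega_+$ where $\rho>c$. Let $S_\pm(p)$ and $X_\pm(p)$ be the traces of $S$ and $X$ on this line from $\Omega_\pm$.

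Take $\nu=0$ or $\nu=\frac12+i\omega$ with $\omega\in\mb R$. Then $k=\nu(1-\nu)$ equals $0$ or $\omega^2+\frac14$. Let $\phi_\pm$ solve $\phi''=kq\phi$ with $\phi_\pm(c)=1$ and
\[
\phi_-(\rho_0)=0,\qquad \phi_+(\rho_1)=0\ \text{ in case (a)},\qquad \phi_+'(\rho_*)=0\ \text{ in case (b)}.
\]
These functions give the minimizers in \eqref{R}. With $m_\pm=\phi'_\pm(c)$, an integration by parts yields
\begin{equation}\label{m}
\text{(a)}\quad m_-=\frac1{R_0}\,,\ \ m_+=-\frac1{R_1}\,;\qquad\qquad\text{(b)}\quad m_--m_+=\frac1R\,.
\end{equation}
The form $\eta_{\nu,\phi_-}$ vanishes along $\rho=\rho_0$, and $\eta_{\nu,\phi_+}$ vanishes along $\rho=b$. Stokes' formula on $\Omega_\pm$, with $\theta=\Re\nu+1$ in \eqref{cuts}, gives
\begin{equation}\label{pm}
(\nu+1)\int_0^\infty p^\nu\,dX_\pm+\big[\chi(c)m_\pm+\nu\chi'(c)\big]\int_0^\infty p^{\nu+1}\,dS_\pm=0 .
\end{equation}

In case (a) we have $\chi'(c)=0$. Moreover $X_+=X_-$, this function is constant for $p\ge1$, and $S_+=S_-$ for $p\le1$. We set
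\[
N(\nu)=\int_0^1p^\nu\,dX_-\,,\qquad M(\nu)=\int_1^\infty p^{\nu+1}\,d(S_+-S_-).
\]
In case (b) we have $S_+=S_-$, this function is constant for $p\le1$, and $X_+=X_-$ for $p\ge1$. We set
\[
N(\nu)=\int_0^1p^\nu\,d(X_--X_+),\qquad M(\nu)=-\int_1^\infty p^{\nu+1}\,dS_-\,.
\]
Subtract the two equations \eqref{pm}, after dividing them by $m_\pm$ in case (a). By \eqref{m}, both cases lead to the same relation,
\begin{equation}\label{WH}
(\nu+1)\,R\big(\nu(1-\nu)\big)\,N(\nu)=\chi(c)\,M(\nu),\qquad \nu=0\ \text{ or }\ \Re\nu=\tfrac12\,.
\end{equation}
By \eqref{est}, $N$ is holomorphic and bounded for $\Re\nu>0$, and $M$ is holomorphic and bounded for $\Re\nu<1$.

We need four special values:
\begin{equation}\label{values}
M(-1)=1,\qquad N(0)=\ell,\qquad \chi(c)M(0)=\delta\ell,\qquad \chi(c)N(2)=\mc E(S).
\end{equation}
The first two follow from the values of $S$ and $X$ at the ends and at the tip. The third is \eqref{WH} at $\nu=0$. For the last, note that $\mc E(S)=\int_\Omega dS\wedge\gamma$. In case (b) apply Stokes' formula to $S\gamma$ on $\Omega$. In case (a) apply it to $S\gamma$ on $\Omega_-$ and to $(S-1)\gamma$ on $\Omega_+$. Here $\theta=3$ in \eqref{cuts}, but the cut $p=1/\epsilon$ is still negligible because of \eqref{ends}. In both cases only the segment $\{c\}\times(0,1)$ contributes, and along it $\gamma=\chi(c)p^2dX$. This gives $\chi(c)N(2)$.

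\subsection*{Factorization}

We solve \eqref{WH} by the Wiener--Hopf method \cite{Noble}. The function $R(\omega^2+\frac14)$ is smooth, positive and even in $\omega$. Since $q$ lies between two positive constants on $[\rho_0,b]$, comparison with constant $q$ in \eqref{R} gives $R(\omega^2+\frac14)\asymp|1+i\omega|^{-1}$.

The function $K$ in \eqref{K} is holomorphic for $\Re a>0$, and $\log|K|$ is the Poisson integral of $\frac12\log R$. As $\log R$ is smooth, $K$ extends continuously to the imaginary axis. Using $K(\bar a)=\overline{K(a)}$, and comparing $\log|K|$ with $-\frac12\log|1+a|$, we get
\[
K(i\omega)K(-i\omega)=R(\omega^2+\tfrac14),\qquad |K(a)|\asymp|1+a|^{-1/2}\quad\text{for }\Re a\ge0 .
\]
On the line $\Re\nu=\frac12$, equation \eqref{WH} now reads
\[
(\nu+1)\,K(\nu-\tfrac12)\,N(\nu)=\frac{\chi(c)\,M(\nu)}{K(\frac12-\nu)}\,.
\]
The left hand side is holomorphic to the right of this line and the right hand side to the left of it. Both are continuous up to the line and are $O(|\nu|^{1/2})$ at infinity. By the theorems of Morera and Liouville they equal one and the same constant. Evaluating it at $\nu=2$, $0$, $-1$ and using \eqref{values},
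\begin{equation}\label{three}
\frac{3K(3/2)\,\mc E(S)}{\chi(c)}=\frac{\delta\,\ell}{K(1/2)}=\frac{\chi(c)}{K(3/2)}\,.
\end{equation}
This determines $\mc E(S)$ and $\ell$. By \eqref{Astar},
\[
\Bopt=\frac23\,\frac{\delta^3}{\chi(c)}\,\frac{K(3/2)}{K(1/2)^3}\,,
\]
which is \eqref{main}.

\section{Explicit values}

Values of $\Bopt$ at the endpoints of $I$ are understood as limits. By \eqref{Rbound}, these can be taken inside the integral \eqref{Theta}.

\subsection*{Ideal gas}

For $\chi(\rho)=\rho$ we have $q=0$ and $\Theta=1$, so that
\[
\Bopt=\frac23\,\frac{(\rho_1-\rho_0)^2}{\rho_1}\,.
\]
For $\rho_0=0$ this is the value $\frac23\rho_1$ obtained in \cite{BDGJL}.

\subsection*{Exclusion process}

For $\chi(\rho)=\rho(1-\rho)$ we have $\rho_*=1/2$ and $q=1/\chi$. If $\phi''=kq\phi$ with $k=\omega^2+\frac14$, then $y=\phi'$ solves $(\chi y')'=ky$. This is the Legendre equation of degree $n=-\frac12+i\omega$ in the variable $1-2\rho$. Thus $R$ is expressed through Legendre functions for all $\rho_0,\rho_1$.

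For $\rho_0\to0$ and $\rho_1\ge1/2$ the relevant solution is $y=P_n(1-2\rho)$, with $\phi=\chi y'/k$. The classical values of $P_n(0)$ and $P_n'(0)$ give
\begin{equation}\label{Rex}
R_0=-\frac{P_n'(0)}{2kP_n(0)}=\frac14\,\bigg|\frac{\Gamma(\frac34+\frac{i\omega}2)}{\Gamma(\frac54+\frac{i\omega}2)}\bigg|^2 .
\end{equation}
For $\rho_1=1/2$, and by symmetry also for $\rho_1=1$, we have $R=2\delta R_0$. Hence
\[
K(a)=\sqrt{\frac\delta2}\;\frac{\Gamma(\frac34+\frac a2)}{\Gamma(\frac54+\frac a2)}\,,
\]
because the right hand side has the correct modulus on the imaginary axis, is positive for $a>0$, and is comparable in modulus to $|1+a|^{-1/2}$ for $\Re a\ge0$. By \eqref{K}, $\Theta=2\,\Gamma(3/2)^4=\pi^2/8$. Therefore
\begin{equation}\label{sep}
\Bopt(0,1)=\frac{\pi^2}3\,,\qquad \Bopt(0,\tfrac12)=\Bopt(\tfrac12,1)=\frac{\pi^2}{12}\,.
\end{equation}
Each of these is exactly one half of the corresponding $B_{\mathrm{hom}}$.

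The second value agrees with \cite{MS}. The path found there starts from density $1/2$, empties an interval and fills the adjacent one. Its action $\frac14\iint j^2/\chi$ equals $\pi^2m^3/6$, where $m$ is the transferred mass. For intervals of unit length $m=1/2$, so that $\iint j^2/\chi=\pi^2/12$.

\subsection*{Zero range process}

For a constant jump rate, $\chi(\rho)=\rho/(1+\rho)$ and $\rho_*=\infty$. The substitution $\phi(\rho)=(1+\rho)\tilde\phi(\rho/(1+\rho))$ turns $\phi''=kq\phi$ into the equation for the exclusion process. For $\rho_0=0$ and $\rho_1=1$ the function $R$ is then twice the expression \eqref{Rex}. Thus $\Theta=\pi^2/8$ and $\Bopt(0,1)=\pi^2/6$.

\subsection*{Power law mobilities}

Let $\chi(\rho)=\rho^\sigma$ with $0<\sigma\le1$, and put $\kappa=2\sigma(1-\sigma)$. The solutions of $\phi''=kq\phi$ are spanned by $\rho^{(1\pm\mu)/2}$, where $\mu=\sqrt{1+\kappa k}$. For $\rho_0=0$ we get $\delta/R=\mu$, so that, with $\Theta_\kappa$ as in \eqref{Thetak},
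\[
\Bopt(0,\rho_1)=\frac23\,\sqrt{\Theta_\kappa}\;\rho_1^{2-\sigma}.
\]
For $\sigma>1$, as in the Kipnis--Marchioro--Presutti model where $\sigma=2$, we have $\hat\chi\equiv\infty$ and $\Bopt=0$. For closed systems this degeneracy was proved in \cite[Appendix~A]{GJL}.

\section{Conclusions}

Equations \eqref{sharp} and \eqref{main} give the best possible Clausius inequality in finite time for transformations between homogeneous states of a one dimensional diffusive system. Up to a factor between $1$ and $4/3$, the least dissipation is fixed by the density difference and by the largest value of $\hat\chi$ between the two densities. The exact factor also depends on the mobility between these densities and $\rho_*$. In the regular case the reason is that the optimal transformation exchanges mass with the reservoirs at the density $\rho_*$.

The analysis is carried out at the hydrodynamic level and puts no bound on the external field. It uses both the dimension and the homogeneity of the end states, which make the boundary of the hodograph domain straight. Outside the regular case we have determined the minimal work but not the optimal path. Inhomogeneous end states and higher dimensions remain open.

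\appendix

\section{Analysis of the linear problem}\label{s:lin}

\subsection*{Existence and regularity}

We minimize $\mc E$ among the functions that belong to $H^1(\Omega\cap\{1/n<p<n\})$ for every $n$ and have the prescribed traces on $L_0$ and $L_1$. A competitor of finite energy is obtained as follows. Let $\zeta(p)$ be smooth, equal to $1$ for $p\le1$ and to $0$ for $p\ge2$. On $\Omega_-$ take $\zeta(p)(\rho-\rho_0)/(c-\rho_0)$. On $\Omega_+$ take $1$ in case (a) and $\zeta(p)$ in case (b).

Truncation to $[0,1]$ does not increase $\mc E$. By weak compactness and lower semicontinuity there is thus a minimizer with $0\le S\le1$. It satisfies $\mc E(S,\varphi)=0$ for every $\varphi$ of finite energy vanishing on $L_0\cup L_1$, where $\mc E(\cdot,\cdot)$ is the bilinear form of \eqref{energy}. This is the weak form of \eqref{pde}.

In the variable $\xi=\log p$ the equation reads
\begin{equation}\label{pdexi}
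(\chi^2S_\rho)_\rho+q\chi^2(S_{\xi\xi}+3S_\xi)=0 .
\end{equation}
It is uniformly elliptic, with smooth coefficients independent of $\xi$. Away from the tip the boundary is straight and carries locally a single type of condition. The standard interior and boundary estimates \cite[Chs.~6 and 8]{GT} show that $S$ is smooth there. They also bound $|S_\rho|+|S_\xi|$, uniformly in $\xi$, by a constant times the oscillation of $S$ in a neighborhood of fixed size.

\subsection*{Proof of \eqref{est} and \eqref{ends}}

For $p\le2$ and away from the tip, \eqref{est} follows from $0\le S\le1$.

We next consider large $p$. Let $O$ be a component of $\Omega\cap\{p>1\}$. Put $w=S$ if $O$ is adjacent to $L_0$, and $w=1-S$ otherwise. Then $w$ vanishes on one of the two unbounded sides of $O$. The function $\varphi=(w-p^{-3})_+$, extended by zero outside $O$, is an admissible variation, so $\mc E(w,\varphi)=0$. By the Poincar\'e inequality in $\rho$ we have $\int_Op^2\varphi^2<\infty$, and therefore
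\[
\mc E(p^{-3},\varphi)=-3\int_O q\chi^2\varphi_p=-3\lim_{P\to\infty}\int d\rho\,q\chi^2\varphi(\rho,P)=0 .
\]
Hence $\mc E(\varphi,\varphi)=\mc E(w-p^{-3},\varphi)=0$, that is, $0\le w\le p^{-3}$. This proves \eqref{est} for $p\ge2$, and \eqref{ends} at the ends where $p\to\infty$.

Near the tip use polar coordinates $(r,\vartheta)$, with $\vartheta\in(0,2\pi)$ measured from the slit. The map $(r,\vartheta)\mapsto(r,\vartheta/2)$ has a bounded differential with bounded inverse. It turns \eqref{pde} into a uniformly elliptic equation in divergence form, with bounded measurable coefficients, on a half disc. The whole diameter carries the natural boundary condition in case (a), and the condition $S=1$ in case (b). Reflect $S$ evenly in the first case and $S-1$ oddly in the second. By the De Giorgi--Nash theorem \cite[Ch.~8]{GT}, weak solutions of such equations are H\"older continuous, so $|S-S(c,1)|\le Cr^\alpha$. The gradient estimates above, rescaled to neighborhoods of size proportional to $r$, give $|S_\rho|+|S_p|\le Cr^{\alpha-1}$. This completes the proof of \eqref{est}.

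It remains to prove \eqref{ends} at $e_1$ in case (b). Define $u(\rho)$ on $[c,\rho_*]$ by $u(c)=1$ and $u'=(\rho_*-\rho)/\chi^2$. Since $(\chi^2u')'=-1$, the function $p^au$ is a supersolution of \eqref{pdexi} for small $a>0$, while $p^{-3}$ is a solution. So
\[
1-S-p^au-\epsilon p^{-3}
\]
is a subsolution on $(c,\rho_*)\times(0,1)$. It is nonpositive for $\rho=c$, for $p=1$, and for small $p$, and its normal derivative vanishes on $L_*$. By the maximum principle and the Hopf lemma it is nonpositive everywhere. Letting $\epsilon\to0$ gives $1-S\le p^au$, as required.

\section{General mobilities}\label{s:gen}

We deduce \eqref{main} from the regular case. All limits in \eqref{Theta} are justified by \eqref{Rbound} and dominated convergence. The infimum in \eqref{R} can be restricted to $0\le\phi\le1$. Hence, if $q$ is replaced by $\tilde q\ge0$,
\begin{equation}\label{stab}
\big|1/\tilde R_i(k)-1/R_i(k)\big|\le k\,\|\tilde q-q\|_{L^1(I_i)}\,.
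\end{equation}

\subsection*{Concave mobilities}

Suppose first that $\chi$ is smooth with $\chi''<0$ and that $\rho_*\in\{\rho_0,\rho_1\}$. Concatenating two paths, and optimizing the time given to each, shows that $\sqrt{\Bopt}$ satisfies the triangle inequality. The path $h=(\rho+s(\rho'-\rho))x$ shows that $\Bopt(\rho,\rho')\to0$ as $\rho'\to\rho$. So $\Bopt$ is continuous. Now enlarge $[\rho_0,\rho_1]$ by $\epsilon$ beyond $\rho_*$. The new problem is regular, $c$ is unchanged, and $R$ changes by at most $\epsilon$. Letting $\epsilon\to0$ gives \eqref{main}.

Next let $\chi$ be concave, with $\chi'$ locally Lipschitz and a maximum point $\rho_*\in I$. Fix an open interval $I'$ with compact closure in $I$ that contains $\rho_0,\rho_1,\rho_*$. Choose smooth functions $\chi_n$ with
\[
\chi_n''<0,\qquad\chi_n''\to\chi''\ \text{ in }L^1(I'),\qquad\chi_n(\rho_*)=\chi(\rho_*),\qquad\chi_n'(\rho_*)=0 .
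\]
Then $\chi_n/\chi\to1$ uniformly on $I'$. Hence the infima of the actions over paths with density in $I'$ converge. Also $q_n\to q$ in $L^1(I')$, so the right hand sides of \eqref{main} converge by \eqref{stab}. Thus the infimum for $\chi$ over such paths is given by \eqref{main}. This value does not depend on $I'$, so it equals $\Bopt$.

If instead $\rho_*=\infty$, let $\chi_n=\chi$ on $(0,n]$, and $\chi_n'(\rho)=\chi'(\rho)(n+1-\rho)_+$ for $\rho\ge n$. The previous case applies to $\chi_n$. Since $\chi_n\le\chi$ and each $h\in\mc A$ has bounded density, the infima for $\chi_n$ converge to $\Bopt$. Both $\int_n^\infty q$ and $\int_n^\infty q_n$ are at most $\chi'(n)/(2\chi(n))\le1/(2n)$. By \eqref{stab} we again obtain \eqref{main}.

\subsection*{Passage to the concave envelope}

Let $\hat A$ be the action \eqref{A} with $\hat\chi$ in place of $\chi$, so that $\hat A=0$ if $\hat\chi\equiv\infty$. It remains to prove $\inf A=\inf\hat A$. Clearly $A\ge\hat A$. The converse is a standard lamination argument. Physically it inserts fine travelling waves, as in the theory of current fluctuations \cite{cur}.

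By smoothing and interpolation on a fine triangulation, $\inf\hat A$ is approached by piecewise affine $h\in\mc A$. Let $(h_s,h_x)=(u,\rho)$ on one of the triangles $T$, and fix $\epsilon>0$. By the definition of $\hat\chi$ there are $a_1,a_2\in I$ and weights $\theta_1,\theta_2\ge0$ with $\theta_1+\theta_2=1$ such that
\[
\theta_1a_1+\theta_2a_2=\rho,\qquad m:=\theta_1\chi(a_1)+\theta_2\chi(a_2),\qquad \frac1m\le\frac1{\hat\chi(\rho)}+\epsilon .
\]
The vectors $z_i=(u\chi(a_i)/m-u,\;a_i-\rho)$ satisfy $\theta_1z_1+\theta_2z_2=0$. Hence there are sawtooth functions $w_n\ge0$, tending to zero uniformly, whose gradient equals $z_1$ and $z_2$ on alternating parallel strips in the proportions $\theta_1$ and $\theta_2$.

On $T$ add to $h$ the function $\min\{w_n,\epsilon'\operatorname{dist}(\cdot,\partial T)\}$, where $\epsilon'>0$ is such that $\rho\pm\epsilon'\in I$. The new function is still in $\mc A$. As $n\to\infty$, the contribution of $T$ to $A$ tends to
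\[
|T|\sum_{i=1,2}\theta_i\,\frac{u^2\chi(a_i)}{m^2}=|T|\,\frac{u^2}m\le|T|\,u^2\Big(\frac1{\hat\chi(\rho)}+\epsilon\Big).
\]
Summing over the triangles and letting $\epsilon\to0$ gives $\inf A\le\inf\hat A$. This proves $\Bopt=0$ when $\hat\chi\equiv\infty$, and completes the proof of \eqref{main} otherwise.

\end{document}
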